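\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathcal{A}}

\title{A diamond-lemma proof of the Clay--Forester theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Forester proved that any two reduced $G$--trees in a deformation space are joined, through reduced trees, by slides, inductions and $\A^{\pm1}$--moves. We give a short proof from the definitions. Instead of comparing two collapsed forests, we compare two collapsed edges and induct as in Newman's diamond lemma. No finiteness assumption on the group or the trees is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be any group. A \emph{$G$--tree} is a simplicial tree on which $G$ acts without inversions, considered up to equivariant isomorphism. It need not be cocompact or minimal. Two $G$--trees lie in the same \emph{deformation space} if they are related by finitely many collapse moves and their inverses \cite{F02}. A $G$--tree is \emph{reduced} if it admits no collapse move. All the moves are recalled in Section~\ref{s:moves}.

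\begin{theorem}[Clay--Forester {\cite[Theorem 1.1]{CF}}]\label{main}
In a deformation space of $G$--trees, any two reduced trees are related by a finite sequence of slides, inductions and $\A^{\pm1}$--moves, with all intermediate trees reduced.
\end{theorem}

\subsection*{Previous work}
Forester \cite[Theorem 7.4]{F06} showed that slides suffice for a class of generalized Baumslag--Solitar groups, and Guirardel and Levitt \cite[Theorem 7.2]{GL} showed this for non-ascending deformation spaces. The only proof of Theorem~\ref{main} that we know of is the original one, which is still the source cited in recent work such as \cite{AHV}. The related theorem of \cite{ACK} uses different moves, and concerns labeled graphs rather than $G$--trees.

The proof in \cite{CF} considers two forests in a graph of groups, each of which collapses to give a reduced graph. Its core is an exchange lemma for such forests, with four alternative conclusions \cite[Lemma 3.1]{CF}. This rests on sorting collapsible edges into three types, and on the position of one forest relative to the ``maximal stable subtrees'' of the other. The lemma yields two kinds of Whitehead move \cite[Theorem 3.2]{CF}, which are then factored separately \cite[Propositions 3.3 and 3.4]{CF}.

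\subsection*{What is new}
We prove the same theorem, with the following simplifications.
\begin{enumerate}
\item The exchange lemma is not needed, and neither are forests, stable subtrees, edge types or Whitehead moves. There is a single induction, on the number of vertex orbits at which a collapsible edge starts (Proposition~\ref{unique}). It rests on the fact that two collapses commute unless the two edges have the same origin or form a $2$--cycle.
\item Inductions and $\A^{\pm1}$--moves both come from one lemma about $2$--cycles (Lemma~\ref{cycle}). Its proof includes the check that the intermediate trees are reduced, which \cite[Proposition 3.4]{CF} leaves to the reader.
\item The same count shows that every tree in the deformation space of a reduced tree becomes reduced after finitely many collapses. This is used without comment in \cite{CF}, and needs an argument when the trees are not cocompact.
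\end{enumerate}

The proof occupies Section~\ref{s:proof} and quotes no results, but it borrows three ideas. The induction scheme is Newman's \cite{N}, applied modulo an equivalence relation (compare \cite{H}). That it suffices to compare two reductions of one tree was observed in \cite[Remark 3.6]{GL} and used in \cite{CF}. Clearing a vertex by slides, as we do in Lemma~\ref{cycle}, is adapted from \cite[Propositions 3.3 and 3.4]{CF}.

\section{The moves}\label{s:moves}

Let $S$ be a $G$--tree. Vertices and edges are those of the quotient graph $S/G$, and a tilde denotes a lift to $S$. Edges are oriented: $e$ goes from $o(e)$ to $t(e)$, and $\bar e$ is its reverse. An edge \emph{at} $v$ is an edge with origin $v$.

An edge $e$ is \emph{full} if $G_{\tilde e}=G_{o(\tilde e)}$. An \emph{arrow} of $S$ is a full edge that is not a loop; these are the collapsible edges of \cite{CF}. Let $O(S)$ be the set of origins of arrows. Thus $S$ is reduced if and only if $O(S)=\emptyset$.

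\subsection*{Collapses}
Let $e\colon v\to u$ be an arrow. The \emph{collapse} $S_e$ is obtained by contracting every lift of $e$. Each lift $\tilde v$ lies on exactly one lift of $e$, whose other end $\tilde u$ satisfies $G_{\tilde v}\le G_{\tilde u}$. So the collapse deletes this edge and $\tilde v$, and reattaches the other edges at $\tilde v$ to $\tilde u$. The surviving vertices and edges keep their names and their stabilizers. We write $S_{ef}$ for $(S_e)_f$.

\subsection*{Slides}
Let $c$ be an edge, and let $H$ be any set of edges at $o(c)$ containing neither $c$ nor $\bar c$. Suppose that lifts are chosen with $o(\tilde h)=o(\tilde c)$ and $G_{\tilde h}\le G_{\tilde c}$ for all $h\in H$. This is always possible if $c$ is full. \emph{Sliding $H$ over $c$} moves the origin of each $\tilde h$ to $t(\tilde c)$, equivariantly. As in \cite[Definition 2.2]{CF}, this counts as one move. Writing $S^*$ for the result, we read off from the definitions:
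\begin{itemize}
\item[(S1)] If $c$ is an arrow, then $S^*_c=S_c$.
\item[(S2)] If $e$ is an arrow and $e,\bar e\notin H\cup\{c\}$, then $e$ is an arrow of $S^*$, and $S^*_e$ is obtained from $S_e$ by sliding $H$ over $c$.
\item[(S3)] If $e\ne g$ are arrows with the same origin $v$, then $S_g$ is obtained from $S_e$ by a slide. (Slide the other edges that were at $v$ over $g$, and rename $g$ as $\bar e$.)
\end{itemize}

\subsection*{Inductions and $\A^{\pm1}$--moves}
Like the slide in (S3), these moves relate different collapses of one tree $S$. The relevant parts of $S/G$ are shown below, with dashes where further edges are allowed.

\begin{center}
\begin{tikzpicture}[>=stealth]
\node (u) at (0,0) {$u$};
\node (v) at (2,0) {$v$};
\draw[->] (v) to[bend right=30] node[above] {$e$} (u);
\draw[->] (u) to[bend right=30] node[below] {$g$} (v);
\draw[dashed] (v) -- (2.8,0.4);
\draw[dashed] (v) -- (2.8,-0.4);
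\node at (1.3,-1.3) {induction: $S_e\leftrightarrow S_g$};
\node (U) at (5.2,0) {$u$};
\node (V) at (7.2,0) {$v$};
\node (W) at (9,0) {$w$};
\draw[->] (V) to[bend right=30] node[above] {$e$} (U);
\draw[->] (U) to[bend right=30] node[below] {$g$} (V);
\draw[->] (V) to node[above] {$f$} (W);
\draw[dashed] (W) -- (9.8,0.4);
\draw[dashed] (W) -- (9.8,-0.4);
\node at (7.4,-1.3) {$\A^{-1}$--move: $S_e\to S_{gf}$};
\end{tikzpicture}
\end{center}

Suppose that $e\colon v\to u$ and $g\colon u\to v$ are arrows, that $g\neq\bar e$, and that the only edges at $u$ are $g$ and $\bar e$. Passing between $S_g$ and $S_e$, in either direction, is an \emph{induction}. This is \cite[Definition 2.3]{CF}, with groups $A$ at $v$ and $B$ at $u$. The edge $g$ gives the inclusion $B\le A$, the edge $e$ gives $\phi\colon A\hookrightarrow B$, and the ascending loops in $S_g$ and $S_e$ have monodromies $\phi$ and $\phi|_B$.

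Suppose in addition that $f\colon v\to w$ is an arrow with $w\ne u$, that the only edges at $v$ are $e,\bar g,f$, and that neither $\bar e$ nor $\bar f$ is full. The induction from $S_e$ to $S_g$ followed by the collapse of $f$ is an \emph{$\A^{-1}$--move}, and its reverse is an \emph{$\A$--move}. This is \cite[Definition 2.4]{CF}, now with groups $A,B,C$ at $u,v,w$. The edges $e$ and $f$ embed $B$ properly in $A$ and $C$, and $g$ gives the monodromy $\phi\colon A\hookrightarrow B\le A$.

\section{The proof}\label{s:proof}

For reduced trees $R,R'$, write $R\sim R'$ if they are related as in Theorem~\ref{main}. This is an equivalence relation. A \emph{reduction} of $S$ is a reduced tree obtained from $S$ by finitely many collapses, possibly none. Two arrows are \emph{opposite} if each ends where the other starts. They are \emph{independent} if they have different origins and are not opposite.

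\begin{lemma}\label{arrows}
Let $e\colon v\to u$ be an arrow of $S$.
\begin{itemize}
\item[(a)] Every arrow of $S$ independent of $e$ is an arrow of $S_e$.
\item[(b)] Every arrow of $S_e$ is an arrow of $S$ that does not join $u$ and $v$. If its origin in $S/G$ is $v$, then $\bar e$ is also an arrow of $S$.
\item[(c)] $O(S)\setminus\{u,v\}\subseteq O(S_e)\subseteq O(S)\setminus\{v\}$.
\end{itemize}
\end{lemma}

\begin{proof}
An edge $h\ne e,\bar e$ is a loop after the collapse exactly when it was a loop or joined $u$ and $v$. If $o(h)\neq v$, the collapse does not affect whether $h$ is full. If $o(h)=v$, then $h$ is full after the collapse exactly when both inclusions $G_{\tilde h}\le G_{\tilde v}\le G_{\tilde u}$ are equalities, that is, when $h$ and $\bar e$ were both full. This gives (a) and (b), which give the two inclusions in (c).
\end{proof}

\begin{lemma}\label{cycle}
Let $e\colon v\to u$ and $g\colon u\to v$ be opposite arrows of $S$. If $S_e$ is reduced, then $S_e\sim R$ for some reduction $R$ of $S_g$.
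\end{lemma}

\begin{proof}
We may assume $g\ne\bar e$, since otherwise $S_g=S_e$.

\emph{Step 1: clear $u$.} Slide all edges at $u$ other than $g,\bar e$ over $g$. By (S1) and (S2), this leaves $S_g$ unchanged and changes $S_e$ by a slide over the full loop $g$. A slide over a full loop preserves the quotient graph. It creates no full edges, because it can only enlarge the stabilizer of the origin of an edge. So $S_e$ stays reduced, in the same $\sim$--class.

We may therefore assume that $g,\bar e$ are the only edges at $u$. Then $S_e$ and $S_g$ differ by an induction, and we are done if $S_g$ is reduced.

\emph{Step 2: clear $v$.} Otherwise let $f$ be an arrow of $S_g$. By Lemma~\ref{arrows}(b), it is an arrow of $S$ that does not join $u$ and $v$. It is not an arrow of $S_e$, so by Lemma~\ref{arrows}(a) it goes from $v$ to some $w\notin\{u,v\}$. In $S_e/G$ it joins the distinct vertices $u$ and $w$. As $S_e$ is reduced, $G_{\tilde f}=G_{\tilde v}$ is proper in both $G_{\tilde u}$ and $G_{\tilde w}$. That is, neither $\bar e$ nor $\bar f$ is full in $S$.

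Slide all edges at $v$ other than $e,\bar g,f$ over $f$, obtaining $S^*$. Then
\[
S_e\ \xrightarrow{\ \text{slide}\ }\ S^*_e\ \xrightarrow{\ \A^{-1}\ }\ S^*_{gf}=S_{gf}.
\]
Here the slide is given by (S2), and the $\A^{-1}$--move by its definition. The equality follows from (S1) on contracting $f$ first.

It remains to see that $S^*_e$ and $S^*_{gf}$ are reduced. The edges just slid are not full in $S^*$, because $\bar f$ is not. Any other full edge starting outside $\{u,v\}$ was a loop, since $S_e$ is reduced, and neither of its ends has moved. Hence $O(S^*)=\{u,v\}$. Lemma~\ref{arrows}(c) now gives $O(S^*_{gf})=\emptyset$ and $O(S^*_e)\subseteq\{u\}$. Finally, the only non-loop at $u$ in $S^*_e/G$ is $f$, which is not full there.
\end{proof}

\begin{proposition}\label{unique}
If $O(S)$ is finite, then $S$ has a reduction, and all reductions of $S$ lie in one $\sim$--class.
\end{proposition}

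\begin{proof}
We induct on $|O(S)|$. If $O(S)=\emptyset$, then $S$ is its own only reduction. If $|O(S)|=1$, then all collapses $S_e$ are reduced by Lemma~\ref{arrows}(c), and any two differ by a slide by (S3).

Let $|O(S)|\ge2$. For each arrow $e$, Lemma~\ref{arrows}(c) and the inductive hypothesis show that $S_e$ has reductions and that they lie in one class, which we denote by $[e]$. The reductions of $S$ are those of the trees $S_e$, so we must show that $[e]=[g]$ for all arrows $e,g$. We may assume that $e$ and $g$ have different origins, since two arrows with the same origin can both be compared with an arrow starting elsewhere. Thus $e$ and $g$ are independent or opposite.

If they are independent, then by Lemma~\ref{arrows}(a) the tree $S_{eg}=S_{ge}$ is a collapse of both $S_e$ and $S_g$. It has a reduction, by induction, and this lies in both $[e]$ and $[g]$. Hence
\begin{equation}\tag{$*$}
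\text{independent arrows have the same class.}
\end{equation}

Now let $e\colon v\to u$ and $g\colon u\to v$ be opposite. If $S_e$ or $S_g$ is reduced, Lemma~\ref{cycle} gives $[e]=[g]$. Otherwise choose an arrow $h$ of $S_e$ and an arrow $k$ of $S_g$. By Lemma~\ref{arrows}(b), both are arrows of $S$ that do not join $u$ and $v$. Moreover, either $h$ is independent of $e$, or $h$ starts at $v$ and is independent of the arrow $\bar e$. Since $e$ and $\bar e$ give the same collapse, $(*)$ yields $[h]=[e]$ in both cases. Likewise $[k]=[g]$.

If $o(h)\ne u$, then $h,g$ are independent. If $o(k)\ne v$, then $e,k$ are independent. If $o(h)=u$ and $o(k)=v$, then $h,k$ are independent. In each case $(*)$ gives $[e]=[g]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Join the reduced trees $R$ and $R'$ by finitely many collapses and inverse collapses. We have $O(R)=\emptyset$, and by Lemma~\ref{arrows}(c) each step changes $O$ by at most two elements. So Proposition~\ref{unique} assigns to each tree in the sequence a $\sim$--class, that of its reductions. Consecutive trees receive the same class, because a reduction of $S_e$ is a reduction of $S$. Hence $R\sim R'$.
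\end{proof}

\begin{remark}
The relation $\sim$ enters the induction only through (S3) and Lemma~\ref{cycle}. There it relates a reduced tree $S_e$ to a reduced tree $S_g$ or $S_{gf}$. Two such trees, if distinct, differ by definition by a Whitehead move of type I or II \cite[Definition 2.7]{CF}. So the same argument proves that Whitehead moves connect the reduced trees of a deformation space, which is \cite[Theorem 3.2]{CF}.
\end{remark}

\end{document}
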